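# A short proof of Lipschitz clustering in normed spaces, with a linear constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovalev proved that for every normed space $X$ and $1\le k<n$, the space of subsets of $X$ with at most $n$ points retracts onto the space of subsets with at most $k$ points, with Lipschitz constant at most $2+8n(n-1)$. We give a short, self-contained proof in which the retraction is defined by two weighted averages. The proof lowers the constant to $24n-35$, which has the optimal order in $n$ and answers two questions of Kovalev.

## 1. Introduction

Let $X$ be a real normed space, not necessarily complete. Write $X(n)$ for the space of nonempty subsets of $X$ with at most $n$ points, with the Hausdorff metric $d_H$. For a finite set $A\subset X$, let $s_k(A)$ be the least $s\ge0$ such that the graph on $A$ joining all pairs at distance at most $s$ has at most $k$ components.

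**Theorem.** *For every normed space $X$ and integers $1\le k<n$, there is a retraction $r\colon X(n)\to X(k)$ such that, for all $A\in X(n)$,*
$$
\operatorname{Lip}(r)\le 24n-35,\qquad r(A)\subset\operatorname{conv}A,\qquad d_H(r(A),A)\le (n-1)\,s_k(A).
$$

**Previous results.** Lipschitz retractions $X(n)\to X(n-1)$ were constructed for Hilbert spaces by Kovalev [7] and for Hadamard spaces by Bačák and Kovalev [3]. Akofor [1] treated arbitrary normed spaces for $k\le2$.

The general case is due to Kovalev [8, Theorem 1.1], who proved the statement above with $2+8n(n-1)$ in place of $24n-35$. His is the only earlier proof I know of. By separate constructions he obtained $1+48n\log(n+1)$ for $k=n-1$ and $2n-1$ for $X=\ell^\infty(\Gamma)$ [8, Theorems 1.2 and 2.3]. He asked whether $O(n)$ is possible in every normed space, for $k=n-1$ and uniformly in $k$ [8, Questions 6.5 and 6.6].

In the other direction, if $X\ne\{0\}$, every retraction $X(n)\to X(n-1)$ has Lipschitz constant at least $n-3$. This follows from work of Akofor and Kovalev [2, Theorem 5.1]; see [8, Proposition 6.4].

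**What is new.** Since
$$
2+8n(n-1)-(24n-35)=8(n-2)^2+5>0,
$$
our theorem contains [8, Theorem 1.1] for every $n$. It also improves the $n\log n$ bound and answers both questions affirmatively.

The proof in [8] solves a Dirichlet problem on a tree and bounds the slopes of the solution by a maximum principle. It then proves a comparison formula for trees with degenerate edges and follows the tree through its changes of combinatorial type. We need none of these steps. We define the center of a cluster as an average of the centers of its subclusters, and we send each point to an average of the centers of the clusters containing it. The estimates use only counting and the triangle inequality. No outside result is used in the proof.

**Sources of ideas.** From [8] we take the use of single-linkage clusters and of the scale $s_k$, and the minimal pairing at the end of the proof. The stability of single linkage in (6) is well known [4]. The weights implicit in (2) are those used by Gerstein, Sonnhammer and Chothia [5] to weight protein sequences. Averaging over a nested family of sets is a classical device in extension theory, going back to Isbell [6]; see [9, §2].

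## 2. The construction

Fix $k$. Let $x=(x_1,\dots,x_m)\in X^m$, with repetitions allowed, and let $I=\{1,\dots,m\}$.

**Clusters.** For $t\ge0$, let $G_t$ be the graph on $I$ that joins $i$ and $j$ when $\|x_i-x_j\|\le t$. Its components are the *$t$-clusters*. A *cluster* is a set that is a $t$-cluster for some $t$. The letters $C,D,E$ always denote clusters.

Since $G_t$ grows with $t$, any two clusters are nested or disjoint. A cluster $C$ has at most $2|C|-2$ proper subclusters. This follows by induction, because if $C$ has any, it is the disjoint union of at least two maximal ones.

Let $s$ be the least $t$ for which there are at most $k$ $t$-clusters. Let $u_{ij}$ be the least $t$ for which $i$ and $j$ lie in the same $t$-cluster. Thus the $t$-cluster of $i$ is $\{j:u_{ij}\le t\}$. For a nonempty set $S\subseteq I$, put
$$
h(S)=\max_{i,j\in S}u_{ij},\qquad d(S)=\max_{i,j\in S}\|x_i-x_j\|.
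$$
A nonempty set $S\ne I$ is a $t$-cluster exactly when $h(S)\le t<\min_{i\in S,\,j\notin S}u_{ij}$. We call the length of this interval the *lifetime* of $S$:
$$
\ell(S)=\Bigl(\min_{i\in S,\,j\notin S}u_{ij}-h(S)\Bigr)^+ .\tag{1}
$$
So $\ell(S)>0$ if and only if $S$ is a cluster. The set $I$ is always a cluster.

**Centers.** If $h(C)=0$, the points $x_j$ with $j\in C$ coincide, and we let $c(C)$ be that point. Otherwise define recursively
$$
c(C)=\frac1{M(C)}\sum_{D\subsetneq C}\ell(D)\,c(D),\qquad\text{where } M(C)=\sum_{D\subsetneq C}\ell(D).\tag{2}
$$
Then $c(C)\in\operatorname{conv}\{x_j:j\in C\}$, and every cluster $C$ satisfies
$$
\sum_{D\subsetneq C}\ell(D)\bigl(c(D)-c(C)\bigr)=0 .\tag{3}
$$
The sum in (3) is empty when $h(C)=0$.

**The retraction.** For $0<\theta\le1$, let $C_i(\theta)$ be the $(s/\theta)$-cluster of $i$, and put
$$
F_i(x)=\int_0^1 c\bigl(C_i(\theta)\bigr)\,d\theta .\tag{4}
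$$
The integrand is a step function, so this is a finite convex combination. If $x$ lists the points of a set $A$, define
$$
r(A)=\{F_1(x),\dots,F_m(x)\}.
$$

This does not depend on the order of the list or on repetitions in it. Indeed, indices with equal points always lie in the same clusters, so clusters may be viewed as subsets of $A$. These subsets, their lifetimes, their centers, and $s=s_k(A)$ all depend only on $A$.

For later use, note that $j\in C_i(\theta)$ means $\theta u_{ij}\le s$. Hence there is a number $p_{ij}\in[0,1]$ such that
$$
j\in C_i(\theta)\iff\theta\le p_{ij},\qquad\text{and}\qquad p_{ij}u_{ij}=\min\{s,u_{ij}\}.\tag{5}
$$

## 3. Three lemmas

**Lemma 1.** *Let $C$ be a cluster with $h(C)>0$.*

*(a) For each $j\in C$, the clusters $D\subsetneq C$ that contain $j$ have total lifetime $h(C)$.*

*(b) $M(C)\ge h(C)+d(C)$.*

*Proof.* For $0\le t<h(C)$, the set $C$ splits into some number $N(t)\ge2$ of $t$-clusters. For $t\ge h(C)$, no proper subset of $C$ is a $t$-cluster. This gives (a), and also $M(C)=\int_0^{h(C)}N(t)\,dt$.

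Let $i\in C$ belong to a pair realizing $d(C)$. The numbers $\|x_j-x_i\|$, $j\in C$, cut $[0,d(C)]$ into gaps of lengths $g_1,\dots,g_q$. By the triangle inequality, no edge of $G_t$ crosses a gap longer than $t$. Hence
$$
N(t)\ge1+\#\{\nu:g_\nu>t\}.
$$
Also $g_\nu\le h(C)$ for all $\nu$, because $C$ is connected in $G_{h(C)}$. Integration gives $M(C)\ge h(C)+\sum_\nu g_\nu=h(C)+d(C)$. ∎

**Lemma 2 (enlarging a cluster).** *If $D\subseteq C$ are clusters and $i\in D$, then*
$$
\|c(C)-c(D)\|\le\sum_{j\in C\setminus D}u_{ij}.
$$

*Proof.* The clusters containing $i$ form a chain. By the triangle inequality we may assume that $D\subsetneq C$ are consecutive in this chain. Then $u_{ij}=h(C)$ for all $j\in C\setminus D$. By (2),
$$
M(C)\bigl(c(C)-c(D)\bigr)=\sum_{E\subsetneq C}\ell(E)\bigl(c(E)-c(D)\bigr).
$$
The terms with $E\subseteq D$ sum to zero by (3). Every other $E$ contains some $j\in C\setminus D$, so by Lemma 1(a) these $E$ have total lifetime at most $|C\setminus D|\,h(C)$. Finally, $\|c(E)-c(D)\|\le d(C)\le M(C)$ by Lemma 1(b). Thus $\|c(C)-c(D)\|\le|C\setminus D|\,h(C)$, as required. ∎

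Now let $x'\in X^m$ be a second tuple, and let $\varepsilon=\max_i\|x_i'-x_i\|$. Primes denote the objects built from $x'$. Distances change by at most $2\varepsilon$, so $G_t\subseteq G'_{t+2\varepsilon}$ and $G'_t\subseteq G_{t+2\varepsilon}$. Together with (1), this gives
$$
|u'_{ij}-u_{ij}|\le2\varepsilon,\qquad |s'-s|\le2\varepsilon,\qquad|\ell'(S)-\ell(S)|\le4\varepsilon .\tag{6}
$$

**Lemma 3 (moving a cluster).** *Fix $x$. If $\varepsilon$ is small enough, then every cluster $C$ of $x$ is a cluster of $x'$, and*
$$
\|c'(C)-c(C)\|\le(8|C|-7)\,\varepsilon .
$$

*Proof.* By (6), positive lifetimes stay positive for small $\varepsilon$. This proves the first assertion. Since $d'(C)\le d(C)+2\varepsilon$, for small $\varepsilon$ we also have
$$
(|C|-1)\,d'(C)\le|C|\,d(C)\qquad\text{whenever } d(C)>0.\tag{7}
$$

We prove the estimate by induction on $|C|$. If $h(C)=0$, then $c'(C)$ is a convex combination of points within $\varepsilon$ of $c(C)$, and we are done. Otherwise, (2) for $x$ and (3) for $x'$ give
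$$
M(C)\bigl(c'(C)-c(C)\bigr)=\sum_D\ell(D)\bigl(c'(D)-c(D)\bigr)+\sum_E\bigl(\ell'(E)-\ell(E)\bigr)\bigl(c'(E)-c'(C)\bigr).
$$
Here $D$ runs over the proper subclusters of $C$ for $x$, and $E$ over those for $x'$. Every $D$ occurs among the $E$, and $\ell(E)=0$ for the remaining $E$.

Summing Lemma 1(a) over $j\in C$ gives $\sum_D\ell(D)|D|=|C|\,h(C)$. By the induction hypothesis, the first sum therefore has norm at most
$$
\sum_D\ell(D)(8|D|-7)\,\varepsilon=\bigl(8|C|\,h(C)-7M(C)\bigr)\varepsilon .
$$
The second sum has at most $2|C|-2$ terms, each of norm at most $4\varepsilon\,d'(C)$. By (7), its norm is at most $8|C|\,d(C)\,\varepsilon$. By Lemma 1(b), the two bounds add up to at most $(8|C|-7)M(C)\,\varepsilon$. ∎

## 4. Proof of the theorem

**Step 1: $r$ is a retraction with the stated displacement.** By (4), $r(A)\subset\operatorname{conv}A$. Since $s/\theta\ge s$, the point $F_i(x)$ depends only on the $s$-cluster of $i$. Hence $|r(A)|\le k$.

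Apply Lemma 2 with $C=C_i(\theta)$ and with $D$ the $0$-cluster of $i$, whose center is $x_i$. Integrating and using (5), we get
$$
\|F_i(x)-x_i\|\le\sum_{j\ne i}p_{ij}u_{ij}\le(m-1)\,s .
$$
Listing $A\in X(n)$ without repetitions gives $d_H(r(A),A)\le(n-1)s_k(A)$. If $|A|\le k$, then $s_k(A)=0$, so $r(A)=A$.

**Step 2: $F_i$ is $(12m-11)$-Lipschitz on $X^m$ with the maximum norm.** Fix $x$, and let $x'$ be close enough to $x$ for Lemma 3 to apply. Then $C=C_i(\theta)$ and $C'=C'_i(\theta)$ are both clusters of $x'$ containing $i$, so they are nested. Lemma 3, and Lemma 2 applied to $x'$, give
$$
\|c'(C')-c(C)\|\le\|c'(C)-c(C)\|+\|c'(C')-c'(C)\|\le(8m-7)\,\varepsilon+\sum_{j\in C\triangle C'}u'_{ij}.
$$
By (5), an index $j\ne i$ lies in the symmetric difference $C\triangle C'$ for a set of $\theta$ of measure $|p'_{ij}-p_{ij}|$. By (5) and (6),
$$
u'_{ij}\,|p'_{ij}-p_{ij}|\le\bigl|\min\{s',u'_{ij}\}-\min\{s,u_{ij}\}\bigr|+p_{ij}\,|u_{ij}-u'_{ij}|\le4\varepsilon .
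$$
Integrating over $\theta$, we obtain
$$
\|F_i(x')-F_i(x)\|\le(8m-7)\,\varepsilon+4(m-1)\,\varepsilon=(12m-11)\,\varepsilon .
$$

This local bound implies the global one. Given any $x,y\in X^m$, put $f(\tau)=F_i((1-\tau)x+\tau y)$ and $L=(12m-11)\max_j\|x_j-y_j\|$. The local bound shows that $f$ is continuous, so there is a largest $\tau\in[0,1]$ with $\|f(\tau)-f(0)\|\le L\tau$. The local bound at that point rules out $\tau<1$.

**Step 3: from tuples to sets.** Let $A,B\in X(n)$ and $\delta=d_H(A,B)$. Choose a shortest list of pairs $(x_i,y_i)\in A\times B$, $1\le i\le m$, such that $\|x_i-y_i\|\le\delta$, the tuple $x$ lists all of $A$, and the tuple $y$ lists all of $B$. Such lists exist by the definition of $d_H$.

View the pairs as the edges of a bipartite graph on $A\sqcup B$. By minimality, every edge has an endpoint of degree one, so the components are stars. If there is one star, then $m\le n\le 2n-2$. If there are at least two, then $m\le|A|+|B|-2\le2n-2$. By Step 2,
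$$
d_H(r(A),r(B))\le\max_i\|F_i(x)-F_i(y)\|\le\bigl(12(2n-2)-11\bigr)\delta=(24n-35)\,\delta .
$$
This completes the proof. ∎

**Remark (barycentric spaces).** The transfer argument of [8, §5] applies unchanged. Let $Y$ be a metric space, and let $\mathcal P$ be the space of finitely supported probability measures on $Y$ with the $1$-Wasserstein metric. Suppose that $\beta\colon\mathcal P\to Y$ is $K$-Lipschitz and $\beta(\delta_y)=y$ for all $y\in Y$. By Kantorovich–Rubinstein duality, $\mathcal P$ is affinely isometric to a convex subset of a normed space. Since $r$ maps each set into its convex hull, the formula $A\mapsto\beta\bigl(r(\{\delta_a:a\in A\})\bigr)$ defines a retraction $Y(n)\to Y(k)$ with Lipschitz constant at most $K(24n-35)$.
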